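\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\varphi}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\begin{document}

\title[The kernels $\f(\max\{x,y\})$ by a change of variable]
{Schatten--von Neumann criteria for the kernels $\f(\max\{x,y\})$
by a change of variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov, Janson, Peller and Rochberg determined when the operator
$Q_\f$ with kernel $\f(\max\{x,y\})$ on $L^2(\R_+)$ is bounded, compact,
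or of class $\bS_p$, $1<p<\infty$. We give a short proof of their theorem.
A change of variable factors the triangular part of $Q_\f$ through an
orthogonal sum of multiples of the classical Volterra operator. The
singular numbers of this sum are explicit, and the sufficiency of all three
criteria can be read off from them. The same change of variable leads to
the asymptotics of the singular numbers at the cut-offs $p=1$ and $p=1/2$.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

Let $\f$ be a locally integrable complex function on $\R_+=(0,\infty)$.
The subject of this paper is the pair of operators
\[
(Q_\f f)(x)=\int_0^\infty\f(\max\{x,y\})f(y)\,dy,\qquad
(Q_\f^+f)(x)=\f(x)\int_0^xf(y)\,dy .
\]
Both are defined at first for bounded $f$ with compact support in $\R_+$,
and are called bounded if they extend to bounded operators on $L^2(\R_+)$.
Their size is governed by one sequence.

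\begin{definition}
For $n\in\Z$ put $I_n=[2^n,2^{n+1})$ and
\[
a_n=a_n(\f)=\Bigl(2^n\int_{I_n}|\f(x)|^2\,dx\Bigr)^{1/2}\in[0,\infty].
\]
The spaces $X_p$, $X_\infty$ and $X_\infty^0$ consist of those $\f$ for
which $a=(a_n)$ lies in $\ell^p(\Z)$, $\ell^\infty(\Z)$ and $c_0(\Z)$,
respectively.
\end{definition}

\begin{remark}
Let $b(x)=\bigl(x\int_x^\infty|\f|^2\bigr)^{1/2}$. Then
$a_n\le b(2^n)\le\sum_{k\ge0}2^{-k/2}a_{n+k}$, and
$2^{-1/2}b(2^{n+1})\le b(x)\le2^{1/2}b(2^n)$ on $I_n$. So for
$1\le p\le\infty$ the condition $\f\in X_p$ is the same as
$b\in L^p(dx/x)$, while $\f\in X_\infty^0$ means that $b$ tends to zero at
$0$ and at $\infty$.
\end{remark}

The main theorem of Aleksandrov, Janson, Peller and Rochberg
\cite[Theorems 3.1--3.3]{AJPR} says that each of $Q_\f$ and $Q_\f^+$ is
bounded exactly when $\f\in X_\infty$, is compact exactly when
$\f\in X_\infty^0$, and belongs to the Schatten--von Neumann class $\bS_p$,
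$1<p<\infty$, exactly when $\f\in X_p$. It has since been applied to
canonical systems \cite{RW} and to indefinite strings \cite{EK}. We prove
it in full in \S\ref{S:main}.

The criteria for boundedness and compactness have a long history; see
\cite{KK,Mu,St,MV}. For $Q_\f^+$ the $\bS_p$ criterion is due to Nowak
\cite{No}; see also \cite{NS,EEH}. Necessity is easy, and the work lies in
sufficiency. In \cite{AJPR} the region $\{y<x\}$ is cut into triangles
along the diagonal and infinitely many families of rectangles. The
triangles are handled by Matsaev's theorem on the triangular projection in
$\bS_p$, and by a different argument in the case of the operator norm. The
paper \cite{RW} builds on the same decomposition. The other standard method
is that of Birman and Solomyak \cite{BS}. To count the singular numbers
above a given level, one subdivides each $I_n$ with large $a_n$ in a way
that depends on the level, and controls the remaining $I_n$ by Hardy's
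inequality; compare \cite{So,KS}.

Our proof consists of a single identity,
\begin{equation}\label{id}
Q_\f^+=A\Bigl(\bigoplus_{n\in\Z}a_nV\Bigr)B,\qquad
\|A\|\le1,\quad\|B\|\le\sqrt{14},
\end{equation}
where $V$ is integration on $L^2(0,2)$, and $A$ and $B$ are explicit
weighted substitutions. To verify it one needs only the substitution rule
for integrals and the sum of a geometric series. No triangular projection,
Hardy inequality, interpolation or level-dependent subdivision is involved,
and there are no cases to distinguish. The singular numbers of the middle
factor are constant multiples of $a_n/(2k+1)$, so the restriction $p>1$ is
just the condition for $\sum(2k+1)^{-p}$ to converge.

The ingredients have precedents. Taking the integral of a sum of two weights
as the new variable is the usual trace normalization of a canonical system
(see \cite{ReW}), and changes of scale in weighted Volterra operators are
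used in \cite{LL}. The weight $x^{-1/2}$ that we use is the familiar test
function for Hardy's inequality. The bound for singular numbers that
follows from \eqref{id} is of the known type found in \cite{NS,So}. What we
contribute is the combination of these devices into \eqref{id}, which we
have not found in the literature. For necessity we keep the argument of
\cite{AJPR}, phrased with test functions.

Section~\ref{S:cut} is not needed for the main theorem. There we use the
same change of variable to reprove the asymptotic formulas at $p=1/2$ and
$p=1$ from \cite[Theorems 9.3 and 10.1(iii)]{AJPR}. The remaining topics
of \cite{AJPR}, such as the trace class conditions in terms of moduli of
continuity, are not considered. No result of \cite{AJPR} is used in any
proof.

We write $|\Delta|$ for the length of an interval $\Delta$, $\chi_\Delta$
for its characteristic function, and $C$ for absolute constants.

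\section{\bf Preliminaries}

\subsection*{Singular numbers}
For a bounded operator $T$ between Hilbert spaces let
$s_j(T)=\inf\{\|T-R\|:\rank R\le j\}$, $j\ge0$, and
$\|T\|_{\bS_p}=\bigl(\sum_js_j(T)^p\bigr)^{1/p}$. We take for granted the
Schmidt expansion of a compact operator, the equality $s_j(T^*)=s_j(T)$,
and the inequalities
\begin{equation}\label{sn}
s_{i+j}(S+T)\le s_i(S)+s_j(T),\qquad s_{i+j}(ST)\le s_i(S)s_j(T);
\end{equation}
see \cite[Chapter II]{GK}. The next lemma is standard too.

\begin{lem}\label{L:diag}
Let $T$ be bounded, let $(e_n)$ and $(g_n)$ be orthonormal sequences, and
put $c_n=\langle Te_n,g_n\rangle$. Then $|c_n|\le\|T\|$. If $T$ is compact,
then $c_n\to0$, and $\|c\|_{\ell^p}\le\|T\|_{\bS_p}$ for $1\le p<\infty$.
\end{lem}

\begin{proof}
The first claim is clear, and the second holds because $e_n\to0$ weakly.
For the third, write $T=\sum_js_j\langle\cdot,u_j\rangle v_j$ and
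$m_{nj}=|\langle e_n,u_j\rangle\langle v_j,g_n\rangle|$. By the
Cauchy--Schwarz and Bessel inequalities, every row and every column of
$(m_{nj})$ has sum at most $1$. H\"older's inequality gives
$|c_n|^p\le\sum_jm_{nj}s_j^p$, and we sum over $n$.
\end{proof}

\subsection*{The Volterra operator}
On an interval $(0,\ell)$, the operator $g\mapsto\int_0^tg$ sends
$\cos\omega_kt$ to $\omega_k^{-1}\sin\omega_kt$, where
$\omega_k=(2k+1)\pi/(2\ell)$, $k\ge0$. After division by $\sqrt{\ell/2}$,
these cosines and these sines are two orthonormal bases of $L^2(0,\ell)$.
The singular numbers are therefore
\begin{equation}\label{volt}
\frac{2\ell}{\pi(2k+1)},\qquad k\ge0 .
\end{equation}
Let $V$ be this operator for $\ell=2$. For a bounded sequence $a_n\ge0$ put
\[
D_a=\bigoplus_{n\in\Z}a_nV\qquad\text{on}\quad
\cH=\bigoplus_{n\in\Z}L^2(0,2).
\]
Up to a unitary factor, $D_a$ is the diagonal operator with entries
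\begin{equation}\label{model}
\frac4\pi\cdot\frac{a_n}{2k+1},\qquad n\in\Z,\quad k\ge0 .
\end{equation}

\section{\bf Factorization and $p>1$}\label{S:main}

\begin{thm}\label{T:main}
Let $\f\in L^1_{\rm loc}(\R_+)$. Let $(\cI,X)$ be any one of the pairs
\[
(\text{bounded operators},X_\infty),\qquad
(\text{compact operators},X_\infty^0),\qquad(\bS_p,X_p),
\]
where $1<p<\infty$. Then these three statements are equivalent:
\begin{enumerate}
\item $Q_\f\in\cI$;
\item $Q_\f^+\in\cI$;
\item $\f\in X$.
\end{enumerate}
\end{thm}

Whenever $a_n<\infty$, we fix a unit vector $\psi_n\in L^2(\R_+)$ that
vanishes outside $I_n$ and satisfies
\begin{equation}\label{psi}
\f=2^{-n/2}a_n\psi_n\quad\text{on }I_n .
\end{equation}
(If $a_n=0$, any unit vector supported on $I_n$ will do.)

\begin{thm}\label{T:fact}
If $\f\in X_\infty$, then $Q_\f^+=AD_aB$ for some operators
$B:L^2(\R_+)\to\cH$ and $A:\cH\to L^2(\R_+)$ with $\|B\|^2\le14$ and
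$\|A\|\le1$.
\end{thm}

\begin{proof}
The function
\[
\tau_n(x)=\Bigl(\frac x{2^{n+1}}\Bigr)^{1/2}+\int_0^x|\psi_n(y)|^2\,dy
\]
is an absolutely continuous increasing bijection of $[0,2^{n+1}]$ onto
$[0,2]$, with
\begin{equation}\label{tau}
\tau_n'(x)=\tfrac12(2^{n+1}x)^{-1/2}+|\psi_n(x)|^2 .
\end{equation}
Define $Bf=(f_n)$ and $A$ by
\[
(f_n\circ\tau_n)\,\tau_n'=2^{-n/2}f\quad\text{on }(0,2^{n+1}),\qquad
A\bigl((g_n)\bigr)=\psi_n\cdot(g_n\circ\tau_n)\quad\text{on }I_n .
\]
We substitute $t=\tau_n(x)$ three times. The first term in \eqref{tau}
gives
\begin{equation}\label{B}
\begin{split}
\sum_n\|f_n\|^2&=\sum_n2^{-n}\int_0^{2^{n+1}}\frac{|f|^2}{\tau_n'}\,dx
\le\int_0^\infty|f(x)|^2\sum_{n:\,2^{n+1}>x}
4\Bigl(\frac x{2^{n+1}}\Bigr)^{1/2}dx\\
&\le\frac4{1-2^{-1/2}}\,\|f\|^2\le14\,\|f\|^2 .
\end{split}
\end{equation}
The second term in \eqref{tau} gives
\[
\bigl\|A\bigl((g_n)\bigr)\bigr\|^2
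\le\sum_n\int_{I_n}|g_n\circ\tau_n|^2\tau_n'\,dx\le\sum_n\|g_n\|^2 .
\]
Finally, $(Vf_n)(\tau_n(x))=2^{-n/2}\int_0^xf$. Hence, by \eqref{psi}, for
$x\in I_n$,
\[
(AD_aBf)(x)=\psi_n(x)\,a_n\,2^{-n/2}\int_0^xf=(Q_\f^+f)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Assume (iii). The numbers \eqref{model} are bounded if $a\in\ell^\infty$,
tend to zero if $a\in c_0$, and are $p$-summable if $a\in\ell^p$, $p>1$.
Thus $D_a\in\cI$, and (ii) follows from Theorem \ref{T:fact}. Since
$\bar\f$ has the same sequence $a$ and
$Q_\f=Q_\f^++(Q_{\bar\f}^+)^*$, we also get (i).

Conversely, let $T\in\cI$ be $Q_\f$ or $Q_\f^+$. The functions
$e_n=2^{-(n-1)/2}\chi_{I_{n-1}}$ are orthonormal, and for either operator
$Te_n=2^{(n-1)/2}\f$ on $I_n$. So every $a_n$ is finite, the orthonormal
functions $\psi_n$ are defined, and
\[
\langle Te_n,\psi_n\rangle=a_n/\sqrt2 .
\]
Lemma \ref{L:diag} now gives (iii).
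\end{proof}

\begin{remark}
Since $4\sqrt{14}/\pi<5$, the proof shows that $s_j(Q_\f^+)$ is at most
$5$ times the $j$th term of the non-increasing rearrangement of
$\bigl(a_n/(2k+1)\bigr)_{n,k}$. With
$\kappa_p=\bigl(\sum_{k\ge0}(2k+1)^{-p}\bigr)^{1/p}$ we obtain
\[
2^{-1/2}\|a\|_{\ell^p}\le\|Q_\f^+\|_{\bS_p}\le5\kappa_p\|a\|_{\ell^p},
\qquad
2^{-1/2}\|a\|_{\ell^p}\le\|Q_\f\|_{\bS_p}\le10\kappa_p\|a\|_{\ell^p}.
\]
The same holds for the operator norm, with $p=\infty$ and
$\kappa_\infty=1$. The lower bounds remain valid for $p=1$. The upper bound
for $Q_\f^+$ is sharp up to a factor independent of $p$: for
$\f=\chi_{I_0}$ we have $\|a\|_{\ell^p}=1$, and compression to $L^2(I_0)$
gives $\|Q_\f^+\|_{\bS_p}\ge2\kappa_p/\pi$ by \eqref{volt}.
\end{remark}

\section{\bf The cut-offs $p=1/2$ and $p=1$}\label{S:cut}

For a positive Radon measure $\mu$ on $\R_+$ put
$a_n(\mu)=(2^n\mu(I_n))^{1/2}$. Let $J_\mu$ send $f\in L^2(\R_+)$ to
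$F(x)=\int_0^xf$, regarded as an element of $L^2(\mu)$.

Let $Y$ be the linear space of functions $\f(x)=\mu((x,\infty))$, where
$\mu$ is a complex Radon measure on $\R_+$ with
$\sum_na_n(|\mu|)<\infty$. For such $\f$, the absolutely continuous part
of $|\mu|$ has density $|\f'|$, and $\int_{I_n}|\f'|^{1/2}\le a_n(|\mu|)$.
Hence
\[
L(\f)=\Bigl(\frac1\pi\int_0^\infty|\f'(x)|^{1/2}dx\Bigr)^2<\infty .
\]
A non-increasing $\f\in X_{1/2}$ agrees a.e.\ with a member of $Y$, because
$\mu=-d\f$ satisfies $a_n(\mu)^2\le2^n\f(2^n-)\le2a_{n-1}(\f)$. So $Y$
contains the linear span of these functions, which is the space $Y_{1/2}$
of \cite{AJPR}.

\begin{thm}\label{T:lim}
If $\f\in Y$, then $j^2s_j(Q_\f)\to L(\f)$ as $j\to\infty$. In particular,
such a $Q_\f$ can belong to $\bS_{1/2}$ only if $\f'=0$ a.e.
\end{thm}

The proof follows the usual approximation scheme for spectral asymptotics
(cf.\ \cite{BS} and \cite[\S9]{AJPR}). The estimate that drives it comes
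from two lemmas. We write $N(t,T)$ for the number of $j$ with $s_j(T)>t$.

\begin{lem}\label{L:mu}
If $\mu\ge0$ and $\sum_na_n(\mu)<\infty$, then $J_\mu$ is bounded and
$N(t,J_\mu)\le5t^{-1}\sum_na_n(\mu)$ for all $t>0$.
\end{lem}

\begin{proof}
We adapt the proof of Theorem \ref{T:fact} to allow for jumps of $\tau_n$.
If $\mu(I_n)=0$, put $f_n=0$. Otherwise consider on $(0,2^{n+1})$ the
measure
\[
d\nu=\tfrac12(2^{n+1}x)^{-1/2}\,dx+\mu(I_n)^{-1}\chi_{I_n}\,d\mu ,
\]
which has mass $2$. Write $dx=\rho\,d\nu$. Then
$\rho(x)\le2(2^{n+1}x)^{1/2}$, and $\rho$ vanishes at the atoms of $\nu$.
Put $\tau(x)=\nu((0,x])$ and $\sigma(t)=\min\{x:\tau(x)\ge t\}$ for
$0<t<2$. Since $\sigma(t)\le x$ if and only if $t\le\tau(x)$, the map
$\sigma$ carries Lebesgue measure on $(0,2)$ to $\nu$.

Let $f_n=2^{-n/2}(f\rho)\circ\sigma$. Then
$\|f_n\|^2=2^{-n}\int_0^{2^{n+1}}|f|^2\rho\,dx$, so $Bf=(f_n)$ satisfies
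$\|B\|^2\le14$ as in \eqref{B}. Moreover,
\[
2^{-n/2}F(\sigma(t))=\int_0^{\tau(\sigma(t))}f_n=(Vf_n)(t).
\]
For the last equality, note that $\tau(\sigma(t))\ge t$. If this inequality
is strict, then $\sigma$ maps $[t,\tau(\sigma(t))]$ to an atom, so $f_n$
vanishes there. It follows that
\[
\int_{I_n}|F|^2d\mu\le\mu(I_n)\int|F|^2d\nu=a_n(\mu)^2\|Vf_n\|^2 .
\]
Thus $\|J_\mu f\|\le\|D_{a(\mu)}Bf\|$, that is, $J_\mu=AD_{a(\mu)}B$ with
$\|A\|\le1$. By \eqref{model}, $N(t,J_\mu)$ is at most the number of pairs
$(n,k)$ with $2k+1<5a_n(\mu)/t$.
\end{proof}

\begin{lem}\label{L:ac}
Let $\mu$ be as in Lemma \ref{L:mu}, and let $w$ be the density of its
absolutely continuous part. Then
$\limsup_{j\to\infty}js_j(J_\mu)\le C\int_0^\infty\sqrt w\,dx$.
\end{lem}

\begin{proof}
Divide $E=[2^{-M},2^M)$ into $m$ equal intervals $\Delta=[\alpha,\beta)$.
Define $J_\Delta:L^2(\Delta)\to L^2(\mu|_\Delta)$ by
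$J_\Delta f=\int_\alpha^xf$. Mapping $\Delta$ affinely onto $I_0$ and
applying Lemma \ref{L:mu}, we get
$N(t,J_\Delta)\le5t^{-1}(|\Delta|\mu(\Delta))^{1/2}$.

Let $\mu'$ be the restriction of $\mu$ to $\R_+\setminus E$. Up to an
operator of rank at most $m$, $J_\mu$ is the composition of
$J_{\mu'}\oplus\bigoplus_\Delta J_\Delta$ with the map
$f\mapsto(f,(f|_\Delta)_\Delta)$, whose norm is $\sqrt2$. Therefore
\[
\limsup_{t\to0}tN(t,J_\mu)\le
5\sqrt2\Bigl(\sum_na_n(\mu')+\int_E\sqrt{w_m}\,dx\Bigr),
\]
where $w_m=\mu(\Delta)/|\Delta|$ on $\Delta$. As $m\to\infty$, we have
$w_m\to w$ a.e.\ on $E$ by Lebesgue's differentiation theorem. The
functions $\sqrt{w_m}$ are bounded in $L^2(E)$, hence uniformly integrable,
so their integrals tend to $\int_E\sqrt w$. As $M\to\infty$, the sum
$\sum_na_n(\mu')$ tends to zero. It remains to observe that
$jt\le tN(t,J_\mu)$ for $t<s_j(J_\mu)$.
\end{proof}

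\begin{proof}[Proof of Theorem \ref{T:lim}]
By Fubini's theorem, $\langle Q_\f f,g\rangle=\int F\bar G\,d\mu$, where
$G(x)=\int_0^xg$. In other words $Q_\f=J_{|\mu|}^*UJ_{|\mu|}$, where $U$ is
multiplication by the unimodular function $d\mu/d|\mu|$. (For $\mu\ge0$
this identity appears in \cite[\S4]{AJPR}.) So
$s_{2j}(Q_\f)\le s_j(J_{|\mu|})^2$ by \eqref{sn}, and Lemma \ref{L:ac}
gives
\begin{equation}\label{up}
\limsup_{j\to\infty}j^2s_j(Q_\f)\le CL(\f),\qquad\f\in Y .
\end{equation}

Next let $\eta(x)=-\int_x^\infty h$, where $h$ is a step function with
compact support in $\R_+$. Then $\eta\in Y$. Let $h_\Delta$ be the values
of $h$ on its finitely many steps $\Delta$, and let $V_\Delta$ be the
Volterra operator on $L^2(\Delta)$. By the formula above, $Q_\eta$ differs
from $\bigoplus_\Delta(-h_\Delta)V_\Delta^*V_\Delta$ by an operator of
finite rank. Hence, by \eqref{volt},
\[
N(t,Q_\eta)=\frac1{\pi\sqrt t}\sum_\Delta|\Delta|\,|h_\Delta|^{1/2}+O(1),
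\]
which shows that $j^2s_j(Q_\eta)\to L(\eta)$.

For a general $\f\in Y$ and $0<\theta<1$, we use
$s_j(S+T)\le s_{[(1-\theta)j]}(S)+s_{[\theta j]}(T)$ for the sums
$Q_\f=Q_\eta+Q_{\f-\eta}$ and $Q_\eta=Q_\f+Q_{\eta-\f}$. Together with
\eqref{up} this yields
\begin{align*}
\limsup_{j\to\infty}j^2s_j(Q_\f)
&\le(1-\theta)^{-2}L(\eta)+C\theta^{-2}L(\f-\eta),\\
L(\eta)&\le(1-\theta)^{-2}\liminf_{j\to\infty}j^2s_j(Q_\f)
+C\theta^{-2}L(\f-\eta).
\end{align*}
Let $h$ tend to $\f'$ in $L^{1/2}(\R_+)$, where the step functions are
dense. Then $L(\f-\eta)\to0$ and $L(\eta)\to L(\f)$. Letting $\theta\to0$
afterwards, we obtain the limit.

If $Q_\f\in\bS_{1/2}$, then $j^2s_j(Q_\f)\to0$ since the singular numbers
are non-increasing, and so $L(\f)=0$.
\end{proof}

\begin{cor}
If $\f\in X_1$, then $js_j(Q_\f^+)\to\pi^{-1}\int_0^\infty|\f|\,dx$, and
$s_j(Q_\f)=O(1/j)$. For $\f\in L^1_{\rm loc}(\R_+)$, the operator $Q_\f^+$
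belongs to $\bS_1$ only if $\f=0$ a.e.
\end{cor}

\begin{proof}
Let $\f\in X_1$ and $d\mu=|\f|^2dx$, so that $a_n(\mu)=a_n(\f)$. Then
$\Phi(x)=\mu((x,\infty))$ belongs to $Y$, and
$(Q_\f^+)^*Q_\f^+=J_\mu^*J_\mu=Q_\Phi$. Theorem \ref{T:lim} gives the
limit, and the bound for $Q_\f=Q_\f^++(Q_{\bar\f}^+)^*$ follows from
\eqref{sn}. If $Q_\f^+\in\bS_1$, then $\f\in X_1$ by the remark in
\S\ref{S:main}, and $js_j(Q_\f^+)\to0$. Hence $\int|\f|=0$.
\end{proof}

\begin{thebibliography}{AJPR}

\bibitem[AJPR]{AJPR} A.B. Aleksandrov, S. Janson, V.V. Peller and
R. Rochberg, \emph{An interesting class of operators with unusual
Schatten--von Neumann behavior}, in: Function Spaces, Interpolation Theory
and Related Topics (Lund, 2000), de Gruyter, Berlin, 2002;
arXiv:math/0103028.

\bibitem[BS]{BS} M.Sh. Birman and M.Z. Solomyak, \emph{Estimates of
singular numbers of integral operators}, Russian Math. Surveys {\bf32}:1
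(1977), 15--89.

\bibitem[EK]{EK} J. Eckhardt and A. Kostenko, \emph{Generalized indefinite
strings with purely discrete spectrum}, arXiv:2106.13138.

\bibitem[EEH]{EEH} D.E. Edmunds, W.D. Evans and D.J. Harris,
\emph{Two-sided estimates of the approximation numbers of certain Volterra
integral operators}, Studia Math. {\bf124} (1997), 59--80.

\bibitem[GK]{GK} I.C. Gohberg and M.G. Krein, \emph{Introduction to the
Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., Providence,
RI, 1969.

\bibitem[KK]{KK} I.S. Kac and M.G. Krein, \emph{Criteria for the
discreteness of the spectrum of a singular string} (Russian), Izv. Vyssh.
Uchebn. Zaved. Mat. 1958, no.~2, 136--153.

\bibitem[KS]{KS} M. Karuhanga and E. Shargorodsky, \emph{On negative
eigenvalues of two-dimensional Schr\"odinger operators with singular
potentials}, arXiv:1912.05447.

\bibitem[LL]{LL} M.A. Lifshits and W. Linde, \emph{Approximation and
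entropy numbers of Volterra operators with application to Brownian motion},
Mem. Amer. Math. Soc. {\bf157} (2002), no.~745.

\bibitem[MV]{MV} V.G. Maz'ya and I.E. Verbitsky, \emph{Boundedness and
compactness criteria for the one-dimensional Schr\"odinger operator}, in
the same volume as \cite{AJPR}.

\bibitem[Mu]{Mu} B. Muckenhoupt, \emph{Hardy's inequality with weights},
Studia Math. {\bf44} (1972), 31--38.

\bibitem[NS]{NS} J. Newman and M. Solomyak, \emph{Two-sided estimates on
singular values for a class of integral operators on the semi-axis},
Integral Equations Operator Theory {\bf20} (1994), 335--349.

\bibitem[No]{No} K. Nowak, \emph{Schatten ideal behavior of a generalized
Hardy operator}, Proc. Amer. Math. Soc. {\bf118} (1993), 479--483.

\bibitem[ReW]{ReW} J. Reiffenstein and H. Woracek, \emph{Spectral
properties of canonical systems: discreteness and distribution of
eigenvalues}, arXiv:2504.00182.

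\bibitem[RW]{RW} R. Romanov and H. Woracek, \emph{Canonical systems with
discrete spectrum}, arXiv:1904.03662.

\bibitem[So]{So} M. Solomyak, \emph{Piecewise-polynomial approximation of
functions from $H^\ell((0,1)^d)$, $2\ell=d$, and applications to the
spectral theory of the Schr\"odinger operator}, Israel J. Math. {\bf86}
(1994), 253--275.

\bibitem[St]{St} C.A. Stuart, \emph{The measure of non-compactness of some
linear integral operators}, Proc. Roy. Soc. Edinburgh Sect. A {\bf71}
(1973), 167--179.

\end{thebibliography}

\end{document}
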